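\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=red]{hyperref}
\allowdisplaybreaks
\swapnumbers
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{roth}{K.~Roth's Theorem}
\newtheorem*{bilyk}{D.~Bilyk's Theorem}

\newcommand{\dist}[1]{\langle #1\rangle}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\ii}{\mathrm i}

\begin{document}
\title{Optimal cyclic shifts of the van der Corput set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D.~Bilyk \cite{Bi} found an explicit cyclic shift of the $2^n$ point
van der Corput set with $L^2$ discrepancy of the minimal order
$\sqrt n$. We determine all shifts with this property, in every $L^p$,
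$0<p<\infty$, and in every base. In base two we also find the best
shift. The least squared $L^2$ discrepancy is $\frac{19}{576}n+O(1)$.
It is attained by the shift $\frac13 2^{-\lfloor n/4\rfloor}$, which is
asymptotically optimal for all finite $p$. The least $L^\infty$
discrepancy of a shift in one coordinate is $\frac29n+O(1)$.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{discrepancy function} of a set $\mathcal A\subset[0,1]^2$ of
$N$ points is
\[
D_{\mathcal A}(x,y)=\#\bigl(\mathcal A\cap[0,x)\times[0,y)\bigr)-Nxy .
\]
It always satisfies $\|D_{\mathcal A}\|_2\gtrsim(\log N)^{1/2}$ (Roth
\cite{Ro1}) and $\|D_{\mathcal A}\|_\infty\gtrsim\log N$ (Schmidt
\cite{Sc}). The first bound is now known in $L^p$ for every $p>0$
(Hinrichs \cite{Hi}).

Let $N=2^n$, and let $\phi(\sum_j i_j2^{j-1})=\sum_j i_j2^{-j}$ be the
binary radical inverse. The van der Corput set is
\[
\cV_n=\Bigl\{\Bigl(\frac iN+\frac1{2N},\ \phi(i)+\frac1{2N}\Bigr):\
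0\le i<N\Bigr\}.
\]
It meets Schmidt's bound, but its $L^2$ discrepancy is as large as
$\log N$, \cite{HZ}. For $\alpha,\beta\in[0,1)$ we write
$D_{\alpha,\beta}$ for the discrepancy function of the \emph{cyclic
shift} $\cV_n+(\alpha,\beta)\bmod 1$, and we put $D=D_{0,0}$. Two
theorems show that a shift in one coordinate restores the optimal order.

\begin{roth}[\cite{Ro4}, 1980]
One has $\int_0^1\|D_{\alpha,0}\|_2\,d\alpha\lesssim\sqrt n$.
\end{roth}

\begin{bilyk}[\cite{Bi}, 2009]
For an explicit $\alpha_0$, built from the binary strings $000111$ and
$00001111$, one has $\|D_{\alpha_0,0}\|_2\lesssim\sqrt n$.
\end{bilyk}

The work closest to ours is of three kinds.

\emph{1. Random shifts.} Hinrichs, Kritzinger and Pillichshammer
\cite{HKP2} computed the average of $\|D_{\alpha,\beta}\|_2^2$ over all
$(\alpha,\beta)$. It equals $\frac n{16}+O(1)$.

\emph{2. Digit shifts.} If the shift is added digit by digit, without
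carries, there is an exact formula for the $L^2$ discrepancy
\cite{HZ,KP}. The shifts of optimal order in $L^p$, $1<p<\infty$, were
characterized in \cite{HKP1}, and $\exp(L^2)$ bounds were proved in
\cite{BLPV}. To our knowledge, none of these results had a counterpart
for cyclic shifts.

\emph{3. Higher dimensions.} Roth's construction in \cite{Ro4} uses
segments of the Halton sequence with a random starting index. Levin
\cite{Le} proved that for point sets in dimensions $d\ge3$ every starting
index gives the optimal order in $L^p$. Thus the order of the discrepancy
depends on this choice only in the plane.

Our main result identifies the best cyclic shift and the sharp constant
for each $0<p\le\infty$. Let $Z$ be a standard Gaussian variable and
$\gamma_p=(\mathbb E|Z|^p)^{1/p}$.

\begin{theorem}\label{t.main}
As $n\to\infty$,
\begin{align}
\label{e.main2}
\inf_{\alpha,\beta}\|D_{\alpha,\beta}\|_2^2&=\frac{19}{576}\,n+O(1),\\
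\label{e.mainp}
\inf_{\alpha,\beta}\|D_{\alpha,\beta}\|_p
 &=(\gamma_p+o(1))\,\frac{\sqrt{19n}}{24}\qquad(0<p<\infty),\\
\label{e.maininf}
\inf_{\alpha}\|D_{\alpha,0}\|_\infty&=\frac29\,n+O(1).
\end{align}
The right sides of \eqref{e.main2} and \eqref{e.mainp} are attained by
$D_{\alpha_*,0}$, and that of \eqref{e.maininf} by $D_{\alpha_\infty,0}$,
where
\[
\alpha_*=\tfrac13\,2^{-\lfloor n/4\rfloor},\qquad
\alpha_\infty=\tfrac13\,2^{-\lfloor n/3\rfloor}.
\]
\end{theorem}

For finite $p$ this follows from a description of every individual
shift. Let $\dist t$ be the distance from $t$ to the nearest integer.
For $x\in[0,1)$ set
\[
a_j=\dist{2^jx},\qquad t_j=\phi(\lfloor 2^jx\rfloor),\qquad
\tau_j=\dist{t_j},
\]
and define two nonnegative functions, extended with period one:
\[
S(x)=\sum_{j=0}^{n-1}a_j,\qquad
\cE(x)=\sum_{j=0}^{n-1}\Bigl[\frac{a_j}4\Bigl(\tau_j-\frac13\Bigr)^2
+\frac{(a_j-\tau_j)^2}{24}\Bigr].
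\]

\begin{theorem}\label{t.all}
Let $\mu=\int D_{\alpha,\beta}$ and $\sigma=\|D_{\alpha,\beta}-\mu\|_2$.
Uniformly in $\alpha$ and $\beta$,
\begin{align}
\label{e.mu}
\mu&=\frac n8-\frac{S(\alpha)+S(\beta)}2+D(\alpha,\beta)+O(1),\\
\label{e.sigma}
\sigma^2&=\frac{5n}{192}+\frac{S(\alpha)+S(\beta)}{36}
+\cE(\alpha)+\cE(\beta)+O(1),\\
\label{e.lp}
\|D_{\alpha,\beta}\|_p&=(1+o(1))\,
\bigl(\mathbb E|\mu+\sigma Z|^p\bigr)^{1/p}\qquad(0<p<\infty),
\end{align}
and $\|D_{\alpha,\beta}-\mu\|_{\exp(L^2)}\lesssim\sqrt n$. In particular,
for $0<p<\infty$ and large $n$,
\begin{equation}\label{e.criterion}
\|D_{\alpha,0}\|_p\approx\sqrt n+
\Bigl|\sum_{j=0}^{n-1}\dist{2^j\alpha}-\frac n4\Bigr| .
\end{equation}
\end{theorem}

Finally, we treat Roth's planar sets with any number of points and in
any base $b\ge2$. Let $\phi_b$ be the radical inverse in base $b$, and
let $B_2(t)=\{t\}^2-\{t\}+\frac16$.

\begin{theorem}\label{t.base}
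Let $n\ge1$, $b^{n-1}<N\le b^n$ and $Q\ge0$ be integers, and let
\[
\cW_Q=\{(i/N,\ \phi_b(Q+i)):\ 0\le i<N\}.
\]
For $0<p<\infty$, with constants depending only on $b$ and $p$,
\begin{equation}\label{e.base}
\|D_{\cW_Q}\|_p\approx\|D_{\cW_Q}\|_{\exp(L^2)}\approx
\sqrt n+\Bigl|\sum_{j=1}^nB_2(Q/b^j)\Bigr| .
\end{equation}
The last sum is $O(1)$ for $Q=\lfloor ub^\ell\rfloor$, where
$u=\frac{\lceil b/2\rceil}{b+1}$ and
$\ell=\bigl\lfloor\frac n{6u(1-u)}\bigr\rfloor$. If $b=2$, then
\eqref{e.main2}--\eqref{e.maininf} hold for $D_{\cW_Q}$, with the infima
taken over $Q$.
\end{theorem}

\emph{Remark.} We have $\frac{19}{576}=0.03298\ldots$, while the
constant for Bilyk's shift is $0.03598\ldots$ (see \S\ref{s.proof}).
Our constants are sharp among cyclic shifts, but not among all point
sets. The best digit shifts give $\frac5{192}=\frac{15}{576}$,
\cite{HZ,KP}, and symmetrized lattices do better still, \cite{Bo}. Thus
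\eqref{e.main2} also shows that no cyclic shift can match the best digit
shifts. We have not determined whether a second shift $\beta$ can lower
the constant in \eqref{e.maininf}.

In \S\ref{s.mean} we express $D$ in terms of binary digits and prove
\eqref{e.mu}. In \S\ref{s.var} we compute the variance and write it as a
sum of squares. The separation of the integral from the other Fourier
coefficients follows \cite{Bi}. Section \ref{s.clt} completes the proof
of Theorem \ref{t.all}, and \S\ref{s.sup} deals with the $L^\infty$ norm.
Theorems \ref{t.main} and \ref{t.base} are proved in \S\ref{s.proof} and
\S\ref{s.base}. Implied constants never depend on $n$ or on the shift,
and $e(t)=e^{2\pi\ii t}$.

\section{The mean value of the discrepancy function}\label{s.mean}

Put $B(t)=\{t\}-\frac12$ and
\[
F(x,y)=\sum_{v\in\cV_n}B(v_1-x)B(v_2-y).
\]
This function is periodic and has mean zero in each variable. Since
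$\cV_n$ is symmetric in its two coordinates, so are $F$ and $D$. For
$t,x\in[0,1)$ we have
\begin{equation}\label{e.indicator}
\mathbf 1_{t<x}=x+B(t-x)-B(t).
\end{equation}
Multiplying two such identities and summing over the shifted set gives
\begin{equation}\label{e.split}
\begin{split}
D_{\alpha,\beta}(x,y)={}&F(x-\alpha,y-\beta)-F(-\alpha,y-\beta)\\
&-F(x-\alpha,-\beta)+F(-\alpha,-\beta)+R(x,y),
\end{split}
\end{equation}
where $R(x,y)=yD_{\alpha,\beta}(x,1)+xD_{\alpha,\beta}(1,y)$. The
functions $D_{\alpha,\beta}(\cdot,1)$ and $D_{\alpha,\beta}(1,\cdot)$ are
bounded by $1$ and have period $1/N$.

Extend $D$ periodically from $[0,1)^2$. Moving an argument by $O(1/N)$
changes $D$ by $O(1)$, and the same is true of $S$. Comparing
\eqref{e.split} with its case $\alpha=\beta=0$, we obtain
\begin{equation}\label{e.four}
\begin{split}
D_{\alpha,\beta}(x,y)={}&D(x-\alpha,y-\beta)-D(-\alpha,y-\beta)\\
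&-D(x-\alpha,-\beta)+D(-\alpha,-\beta)+O(1).
\end{split}
\end{equation}

We number the first $n$ binary digits of $x$ and $y$ in opposite orders,
\[
x=0.x_nx_{n-1}\ldots x_1\ldots,\qquad y=0.y_1y_2\ldots y_n\ldots,
\]
and set
\[
\xi_j=(-1)^{x_j},\quad \eta_j=(-1)^{y_j},\quad
X_j=\sum_{i<j}2^{i-j}\xi_i,\quad Y_j=\sum_{i<j}2^{i-j}\eta_i .
\]
The identity $4\dist{0.d_1d_2\ldots}=1-\sum_{l\ge2}2^{1-l}(-1)^{d_1+d_l}$
yields
\begin{equation}\label{e.S}
4S(x)=n-\sum_{j=1}^n\xi_jX_j+O(1),\qquad
4S(y)=n-\sum_{j=1}^n\eta_jY_j+O(1).
\end{equation}
Call $j$ a \emph{match} if $\xi_j=\eta_j$ and a \emph{mismatch}
otherwise, and let $\cM$ be the set of mismatches. Put $\kappa_j=\xi_i$,
where $i$ is the largest mismatch with $i<j$, and $\kappa_j=0$ if there
is none. Note that $\kappa_j$ is the sign of $X_j-Y_j$.

Digit formulas for $D$ are classical, see \cite{HZ,LP}. We need the
following form.

\begin{lemma}\label{l.digit}
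For all $x,y\in[0,1)$,
\begin{equation}\label{e.digit}
D(x,y)=\frac12S(x)-\frac14\sum_{j\in\cM}\xi_j(\kappa_j-X_j)+O(1).
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $Nx$ and $Ny$ are integers. Then $[0,x)\times[0,y)$
is the disjoint union of the dyadic rectangles $I_i\times J_j$ with
$x_i=y_j=1$. Here $I_i$ consists of the numbers beginning
$0.x_n\ldots x_{i+1}0$, and $J_j$ of those beginning
$0.y_1\ldots y_{j-1}0$. We have $N|I_i||J_j|=2^{i-j-1}$.

The points of $\cV_n$ are
$(0.\omega_n\ldots\omega_11,\ 0.\omega_1\ldots\omega_n1)$ with
$\omega\in\{0,1\}^n$. The rectangle $I_i\times J_j$ contains exactly
$2^{i-j-1}$ of them if $i>j$, and one if $i=j$. If $i<j$, it contains one
point when $y_i=x_j=0$ and $x_l=y_l$ for $i<l<j$, and none otherwise.
Hence
\[
D(x,y)=\frac12\sum_jx_jy_j-\frac12\sum_{i<j}2^{i-j}x_iy_j+T,
\]
where $T$ counts the changes from $-1$ to $+1$ in the sequence
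$(\xi_j)_{j\in\cM}$. Up to $O(1)$, this is half of all sign changes, so
$T=\frac14\sum_{j\in\cM}(1-\xi_j\kappa_j)+O(1)$. Substituting
$x_i=(1-\xi_i)/2$ and $y_j=(1-\eta_j)/2$, we see that the first two terms
add up to $\frac18\sum_j(\xi_j\eta_j-\eta_jX_j)+O(1)$. Since
$\sum_j\xi_j\eta_j=n-2\#\cM$, this gives
\begin{equation}\label{e.digit2}
8D(x,y)=n-\sum_{j=1}^n\bigl[\eta_jX_j+(\xi_j-\eta_j)\kappa_j\bigr]+O(1).
\end{equation}
Subtracting the first formula of \eqref{e.S} proves the lemma.
\end{proof}

Fix $x$ and let $y$ be uniformly distributed. The last mismatch before
$j$ equals $i$ with probability $2^{i-j}$, so $\mathbb E\kappa_j=X_j$.
Moreover, $\kappa_j$ is independent of the event $j\in\cM$. Thus
\eqref{e.digit} gives
\[
\int_0^1D(x,y)\,dy=\frac12S(x)+O(1),\qquad \int D=\frac n8+O(1).
\]
The right side of \eqref{e.digit2} is unchanged when all digits are
complemented, so that $D(-\alpha,-\beta)=D(\alpha,\beta)+O(1)$.
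Integration of \eqref{e.four} now proves \eqref{e.mu}.

We shall also use two known facts:
\begin{equation}\label{e.range}
D(x,y)\ge-O(1),\qquad \sup_yD(x,y)=S(x)+O(1).
\end{equation}
The first is due to Gabai \cite{Ga}, and the following explanation is in
the spirit of \cite{GKOP}. If $Nx,Ny$ are integers and $\omega$ is
random, the events $v_1<x$ and $v_2<y$ have probabilities $x$ and $y$.
Both are decreasing in $\omega$, so they are nonnegatively correlated by
Harris's inequality \cite{Ha}. The second fact follows from the first
and from the formula of B\'ejian and Faure \cite{BF},
\[
\sup_y\bigl|\#\{0\le i<M:\phi(i)<y\}-My\bigr|=\sum_{j\ge1}\dist{M/2^j},
\]
applied with $M=\lfloor Nx\rfloor$.

\section{The variance of the discrepancy function}\label{s.var}

\subsection*{Bounded differences}
A uniformly distributed point $(x,y)$ is described by $2n+2$ independent
variables: the first $n$ digits of each coordinate, and the remainders
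$\{Nx\}$ and $\{Ny\}$.

\begin{lemma}\label{l.diff}
Changing one of these variables changes $D_{\alpha,\beta}(x,y)$ by at
most $2$.
\end{lemma}

\begin{proof}
By symmetry it suffices to consider $x$. A change of $\{Nx\}$ moves $x$
past at most one point, and the claim is clear. A change of a digit
moves $x$ across a vertical strip of width $2^s/N$, $0\le s<n$. The
strip contains $2^s$ points, whose indices $i$ are consecutive modulo
$N$. These indices represent all residues modulo $2^s$. Hence each of
the arcs $\beta+[l2^{-s},(l+1)2^{-s})$ contains exactly one of the
ordinates, and the number of ordinates in $[0,y)$ differs from $2^sy$ by
at most $2$.
\end{proof}

For a function $f$ of independent variables, let $c_i(f)$ be its largest
oscillation in the $i$th variable. The Doob martingale differences of
$f$ are bounded by $c_i(f)$, which gives the first inequality below. The
second is McDiarmid's inequality \cite{Mc}:
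\begin{equation}\label{e.mcd}
\begin{gathered}
|\operatorname{Cov}(f,g)|\le\sum_ic_i(f)c_i(g),\\
\mathbb P\bigl(|f-\mathbb Ef|\ge t\bigr)\le
2\exp\Bigl(-2t^2\Big/\sum_ic_i(f)^2\Bigr).
\end{gathered}
\end{equation}

A digit of weight $2^{-j}$ changes the term $R$ in \eqref{e.split} by at
most $2^{-j}$. Hence $\sum_ic_i(R)=O(1)$ and
$\operatorname{Cov}(D_{\alpha,\beta},R)=O(1)$. Removing $R$ therefore
changes the variance by $O(1)$. The other four terms of \eqref{e.split}
are orthogonal, so
\begin{equation}\label{e.varG}
\sigma^2=\int_0^1G+G(-\alpha)+G(-\beta)+O(1),\qquad
G(x):=\int_0^1F(x,y)^2\,dy .
\end{equation}

\subsection*{The Fourier coefficients of $F$}

\begin{lemma}\label{l.G}
We have $G(x)=\frac n{192}+H(x)+O(1)$, where
\[
H(x)=\frac14\sum_{j=0}^{n-1}a_j\bigl(a_j-\tau_j(1-\tau_j)\bigr).
\]
\end{lemma}

\begin{proof}
Let $x\in[0,1)$. Parseval's identity in the variable $y$ gives
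\[
G(x)=\sum_{k\ne0}\frac{|\Phi_k(x)|^2}{4\pi^2k^2},\qquad
\Phi_k(x)=\sum_{i=0}^{N-1}B\Bigl(\frac{2i+1}{2N}-x\Bigr)e(k\phi(i)).
\]
If $N$ divides $k$, then $|\Phi_k|\le\frac12$, and these terms contribute
$O(1)$. Let $k=2^sm$ with $m$ odd and $0\le s<n$. On the block
$2^{s+1}q\le i<2^{s+1}(q+1)$, the number $e(k\phi(i))$ equals
$e(m\phi(q)/2)$ in the first half and $-e(m\phi(q)/2)$ in the second.
Therefore
\[
U(M):=\sum_{i<M}e(k\phi(i))
=2^{s+1}\dist{M/2^{s+1}}\;
e\Bigl(\frac m2\,\phi\bigl(\lfloor M/2^{s+1}\rfloor\bigr)\Bigr),
\]
and in particular $U(0)=U(N)=0$.

Let $M$ be the number of points of $\cV_n$ with $v_1<x$, so that
$|M-Nx|\le\frac12$. By \eqref{e.indicator}, the difference
$\Phi_k(x)-U(M)$ does not depend on $x$. Since $\Phi_k$ has mean zero,
$\Phi_k(x)=U(M)-\frac1N\sum_{M'=0}^{N-1}U(M')$. Put $j=n-1-s$, and for
the moment evaluate $a_j$ and $t_j$ at $M/N$. Then
\begin{align*}
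\frac{\Phi_k(x)}{2^{s+1}}
&=a_je^{\pi\ii mt_j}-\frac1{4\cdot2^j}\sum_{l=0}^{2^j-1}e^{\pi\ii ml/2^j}\\
&=a_je^{\pi\ii mt_j}-\frac{\ii}{2\pi m}+O\bigl(\min(1,|m|2^{-j})\bigr),
\end{align*}
where we replaced a Riemann sum by its integral. The errors contribute
$O(1)$ to $G$, because $\sum_{j,m}m^{-2}\min(1,|m|2^{-j})$ converges. Thus
\[
G(x)=\sum_{j=0}^{n-1}\ \sum_{m\ \mathrm{odd}}
\Bigl(\frac{a_j^2}{(\pi m)^2}-\frac{a_j\sin\pi mt_j}{(\pi m)^3}
+\frac1{4(\pi m)^4}\Bigr)+O(1).
\]
With $m$ running over odd integers of both signs, and $0\le t\le1$,
\[
\sum\frac1{(\pi m)^2}=\frac14,\qquad
\sum\frac{\sin\pi mt}{(\pi m)^3}=\frac{t(1-t)}4,\qquad
\sum\frac1{(\pi m)^4}=\frac1{48}.
\]
As $t_j(1-t_j)=\tau_j(1-\tau_j)$, we get
$G(x)=\frac n{192}+H(M/N)+O(1)$. Finally, $\tau_j$ jumps only where $a_j$
vanishes. The $j$th term of $H$ is therefore Lipschitz on the circle with
constant $O(2^j)$, and $H(M/N)=H(x)+O(1)$.
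\end{proof}

The set $\cV_n$ is symmetric about the center of the square, so
$G(-x)=G(x)$ for all but finitely many $x$ modulo $1$. Since $H$ is
continuous, $H(-x)=H(x)+O(1)$ for all $x$. If $x$ is uniformly
distributed, then $a_j$ and $t_j$ are independent, and the means of
$a_j$, $a_j^2$ and $t_j(1-t_j)$ are $\frac14$, $\frac1{12}$ and
$\frac16+O(2^{-j})$. Hence $\int_0^1H=\frac n{96}+O(1)$, and
\eqref{e.varG} becomes
\begin{equation}\label{e.varH}
\sigma^2=\frac{5n}{192}+H(\alpha)+H(\beta)+O(1).
\end{equation}

\subsection*{A sum of squares}
Formula \eqref{e.sigma} follows from \eqref{e.varH} and the next lemma.
The lemma measures how much variance a shift must add in order to lower
the mean.

\begin{lemma}\label{l.sos}
We have $H(x)=\frac1{36}S(x)+\cE(x)+O(1)$.
\end{lemma}

\begin{proof}
Since $a_{j+1}$ is $2a_j$ or $1-2a_j$, we have
$a_j-3a_j^2=a_{j+1}(1-a_{j+1})-a_j(1-a_j)$. Summation gives
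$\sum a_j^2=\frac13S(x)+O(1)$. Next let $x^*=\phi(\lfloor Nx\rfloor)$.
Then $\tau_j=\dist{2^{n-j}x^*}$, and $S(x^*)=S(x)+O(1)$ by \eqref{e.S}
with $\eta=\xi$. (Both observations are essentially known; compare
\cite{Fa,Sp}.) It follows that $\sum\tau_j^2=\frac13S(x)+O(1)$ as well,
and so
\[
\sum a_j\tau_j=\frac13S(x)-\frac12\sum(a_j-\tau_j)^2+O(1).
\]
Using $\tau(1-\tau)=\frac19+\frac\tau3-(\tau-\frac13)^2$, we conclude that
\begin{align*}
4H(x)&=\sum a_j^2-\frac19S(x)-\frac13\sum a_j\tau_j
+\sum a_j\Bigl(\tau_j-\frac13\Bigr)^2\\
&=\frac19S(x)+\frac16\sum(a_j-\tau_j)^2
+\sum a_j\Bigl(\tau_j-\frac13\Bigr)^2+O(1).\qedhere
\end{align*}
\end{proof}

\section{The distribution of the discrepancy function}\label{s.clt}

Lemma \ref{l.diff} and \eqref{e.mcd} give
\begin{equation}\label{e.tail}
\mathbb P\bigl(|D_{\alpha,\beta}-\mu|\ge t\bigr)
\le2\exp\Bigl(-\frac{t^2}{4n+4}\Bigr),
\end{equation}
which is the $\exp(L^2)$ estimate of Theorem \ref{t.all}. By
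\eqref{e.sigma}, $\sigma\approx\sqrt n$ for large $n$. We now prove a
central limit theorem; for related results without cyclic shifts see
\cite{DLP,Le}.

\begin{lemma}\label{l.clt}
For any sequence of shifts $(\alpha,\beta)=(\alpha_n,\beta_n)$, the
function $(D_{\alpha,\beta}-\mu)/\sigma$ converges in distribution to
$Z$.
\end{lemma}

\begin{proof}
Apply \eqref{e.digit2} to the three nonconstant terms of \eqref{e.four}.
The digits of $\{x-\alpha\}$ and $\{y-\beta\}$ are independent fair bits,
and each of the three terms has at least one random argument. Put
$\ell=\lceil2\log_2n\rceil$, and truncate $X_j$ and $\kappa_j$ by ignoring
all indices $i<j-\ell$. This changes $X_j$ by at most $2^{-\ell}$. It
changes $\kappa_j$ by at most $1$, and only if the $\ell$ indices before
$j$ are all matches, which has probability $2^{-\ell}$. The total error
in $L^2$ is $O(1+n2^{-\ell/2})=O(1)$. After centering,
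\[
\Bigl\|D_{\alpha,\beta}-\mu-\sum_{j=1}^n\zeta_j\Bigr\|_2=O(1),
\]
where the $\zeta_j$ are uniformly bounded, have mean zero, and are
$\ell$-dependent. The standard deviation of their sum is
$s=\sigma+O(1)$.

For centered $\ell$-dependent variables, the Kolmogorov distance between
$s^{-1}\sum\zeta_j$ and $Z$ is at most
$C(\ell+1)^2s^{-3}\sum\mathbb E|\zeta_j|^3$ with an absolute constant
$C$, see \cite[Theorem 2.6]{CS}. Here this is $O(n^{-1/2}\log^2n)$, and
the lemma follows.
\end{proof}

To prove \eqref{e.lp}, take any sequence of shifts and put
$\rho=(\mu^2+\sigma^2)^{1/2}$. Every subsequence has a further
subsequence on which $(\mu,\sigma)/\rho$ tends to a unit vector
$(\mu_0,\sigma_0)$. Along it, both $D_{\alpha,\beta}/\rho$ and
$(\mu+\sigma Z)/\rho$ converge in distribution to $\mu_0+\sigma_0Z$. By
\eqref{e.tail}, their $p$th absolute moments converge to the same
positive limit. This proves \eqref{e.lp}, uniformly in the shift. Since
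$D(\alpha,0)=S(0)=0$, we obtain \eqref{e.criterion} as well, and Theorem
\ref{t.all} is proved.

\section{The extreme values of the discrepancy function}\label{s.sup}

In this section $\beta=0$, and $\xi$ is the sign sequence of
$x=\{-\alpha\}$. By \eqref{e.four}, \eqref{e.range} and the symmetry of
$D$,
\begin{equation}\label{e.inf}
\inf D_{\alpha,0}=-S(\alpha)+O(1),\qquad
\sup D_{\alpha,0}=\sup_y\bigl[S(y)-D(x,y)\bigr]+O(1).
\end{equation}
Call $j\ge2$ a \emph{repeat} if $\eta_j=\eta_{j-1}$, and let $\cR$ be the
set of repeats. Since $Y_{j+1}=(\eta_j+Y_j)/2$ and $Y_j$ has the sign of
$\eta_{j-1}$,
\begin{equation}\label{e.Y}
|Y_{j+1}|=\frac{1+\eta_jY_j}2=
\begin{cases}
(1+|Y_j|)/2,&j\in\cR,\\
(1-|Y_j|)/2,&j\notin\cR.
\end{cases}
\end{equation}
Let $W=\sum_j\eta_jY_j=2\sum_{j\in\cR}|Y_j|-\sum_j|Y_j|$. By \eqref{e.Y},
$\sum_j|Y_j|=\frac12(n+W)+O(1)$. Solving for $W$ and using \eqref{e.S},
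we find $S(y)=\frac n3-\frac13\sum_{j\in\cR}|Y_j|+O(1)$. Together with
\eqref{e.digit}, this gives
\begin{equation}\label{e.sup}
\sup D_{\alpha,0}=\frac n3-\frac{S(\alpha)}2
+\frac14\max_\eta\Pi(\xi,\eta)+O(1),
\end{equation}
where
\[
\Pi(\xi,\eta)=\sum_{j\in\cM}\xi_j(\kappa_j-X_j)
-\frac43\sum_{j\in\cR}|Y_j| .
\]
We shall show that the maximum is always bounded below, and that it is
bounded above for the shifts $\frac132^{-m}$.

Split $\{1,\dots,n\}$ into \emph{runs}, the maximal intervals on which
$\xi$ is constant. The \emph{weight} of a run with first index $j$ and
length $\ell$ is $q=1-\xi_jX_j\in[1,2]$. The recursions for $X_j$ and
$Y_j$ give two rules.
\begin{itemize}
\item[(A)] For $0\le l<\ell$, a mismatch at $j+l$ contributes $q2^{-l}$
to the first sum in $\Pi$ if $\kappa_{j+l}=\xi_j$, and $q2^{-l}-2$ if
$\kappa_{j+l}=-\xi_j$. The next run has weight $2-q2^{-\ell}$.
\item[(B)] If none of the one, two, or three indices just before $i$ is
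a repeat, then $|Y_i|$ lies in $[0,\frac12]$, $[\frac14,\frac12]$, or
$[\frac14,\frac38]$, respectively. If $i-1$ is a repeat, then
$|Y_i|\ge\frac12$.
\end{itemize}
Note also that $j$ is a repeat in exactly two situations: $j-1$ and $j$
lie in the same run and have the same status (match or mismatch), or they
lie in different runs and have different status.

\begin{lemma}\label{l.lower}
For every $\xi$ there is an $\eta$ with $\Pi(\xi,\eta)\ge-O(1)$.
\end{lemma}

\begin{proof}
Call a run a \emph{singleton} if it has length one, and \emph{long}
otherwise. If there are no long runs, take $\eta=\xi$. Otherwise let
$A_1,\dots,A_r$ be the long runs in increasing order. Let $k_\nu$ be the
number of singletons between $A_\nu$ and $A_{\nu+1}$, with the convention
$k_0=k_r=1$. We say that $A_\nu$ has type I if $k_{\nu-1}$ is odd, and
type II if it is even. The following rules determine $\eta$.
\begin{itemize}
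\item The last index of $A_\nu$ is a mismatch if and only if $k_\nu=0$.
\item In a run of type I, matches and mismatches alternate.
\item In a run of type II, the first index is a mismatch, and matches and
mismatches alternate on the remaining indices.
\item If $k_\nu\ge2$ is even, the singleton just before $A_{\nu+1}$ is a
mismatch. All other singletons are matches.
\end{itemize}
Then every long run contains a mismatch, and every repeat is a mismatch.

Let $g_\nu$ be the sum of the terms of $\Pi$ with indices in $A_\nu$,
omitting the first index if $A_\nu$ has type II. Let $h_\nu$ be the sum
of the terms with indices between $A_\nu$ and $A_{\nu+1}$, together with
the first index of $A_{\nu+1}$ if that run has type II. Write $j,\ell,q$
for the first index, length and weight of $A_\nu$, and set
\[
c_\nu=0\quad\text{(type I)},\qquad
c_\nu=\max\Bigl(0,\ \frac43|Y_{j+1}|-\frac q4\Bigr)\quad\text{(type II)}.
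\]
We claim that
\begin{equation}\label{e.claim}
g_\nu+h_\nu+c_\nu\ge c_{\nu+1}\qquad(2\le\nu<r).
\end{equation}
Each of $g_\nu,h_\nu,c_\nu$ is $O(1)$, and $\Pi=\sum g_\nu+\sum h_\nu$.
The lemma thus follows by summing \eqref{e.claim}.

We first estimate $g_\nu$. Suppose $A_\nu$ has type I. The last mismatch
before it lies in $A_{\nu-1}$, where $\xi$ has the same sign, so all
mismatch terms in $A_\nu$ are positive. If $j$ is a match, the run has no
repeats and $g_\nu\ge q/2$. Otherwise $j$ is its only repeat, and
$g_\nu\ge q-\frac23$ by (B). In both cases
\begin{equation}\label{e.typeI}
g_\nu\ge q/3\qquad\text{(type I)}.
\end{equation}
Suppose $A_\nu$ has type II. Then $j-1$ and $j$ are mismatches, and $j$
is not a repeat. If $j+1$ is a mismatch, it is the only repeat in the
run, and $g_\nu\ge\frac q2-\frac43|Y_{j+1}|\ge\frac q4-c_\nu$. If $j+1$
is a match, the run has no repeats; then $g_\nu\ge q/4$ for $\ell\ge3$
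and $g_\nu=0$ for $\ell=2$. Call $A_\nu$ \emph{exceptional} in this last
case. For both types we have shown that
\begin{equation}\label{e.g}
g_\nu+c_\nu\ge0,\quad\text{and}\quad
g_\nu+c_\nu\ge q/4\ \text{ unless $A_\nu$ is exceptional.}
\end{equation}

\emph{Case 1: $k_\nu$ is odd.} Here $h_\nu=c_{\nu+1}=0$, and
\eqref{e.claim} follows from \eqref{e.g}.

\emph{Case 2: $k_\nu\ge2$ is even.} Let $i$ be the last singleton before
$A_{\nu+1}$, let $\tilde q$ be its weight, and put $w=|Y_i|$. The index
$i$ is a repeat and $i+1$ is not. The sign $\xi_i$ is that of $A_\nu$, so
by (A) the mismatches at $i$ and $i+1$ contribute $\tilde q$ and
$-\tilde q/2$. Thus $h_\nu\ge\frac12-\frac43w$. The indices $i-2$ and
$i-1$ are matches, hence not repeats. By (B),
$\frac14\le w\le\frac12$, so $h_\nu\ge-\frac16$. If $A_\nu$ is
exceptional, $i-3$ is not a repeat either; then $w\le\frac38$ and
$h_\nu\ge0$. By \eqref{e.g}, the left side of \eqref{e.claim} is
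nonnegative in both cases. Finally,
$|Y_{i+2}|=\frac{1-w}4\le\frac3{16}$, so $c_{\nu+1}=0$.

\emph{Case 3: $k_\nu=0$.} Now $A_\nu$ is not exceptional. Let $i$ be the
first index of $A_{\nu+1}$; it is not a repeat. By (A) and \eqref{e.Y},
\[
h_\nu=-q2^{-\ell},\qquad
c_{\nu+1}=\max\Bigl(0,\ \frac16-\frac23|Y_i|+q2^{-\ell-2}\Bigr).
\]
If $A_\nu$ has type II and $\ell=2$, then $i-1$ is a repeat. Hence
$|Y_i|\ge\frac12$ and $c_{\nu+1}=0$, and \eqref{e.g} gives
\eqref{e.claim}. Otherwise neither $i-2$ nor $i-1$ is a repeat, so
$|Y_i|\ge\frac14$ and $c_{\nu+1}\le q2^{-\ell-2}$. It then suffices to
have $g_\nu+c_\nu\ge\frac54q2^{-\ell}$. This follows from \eqref{e.g} if
$\ell\ge3$, and from \eqref{e.typeI} if $\ell=2$.
\end{proof}

\begin{lemma}\label{l.upper}
If $\alpha=\frac132^{-m}$ with an integer $0\le m\le n$, then
$\Pi(\xi,\eta)\le O(1)$ for every $\eta$.
\end{lemma}

\begin{proof}
The sequence $\xi_j$ alternates for $j\le n-m$ and is constant for
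$j>n-m$. By (A), the second range contributes at most $O(1)$. In the
first range, $-\xi_jX_j=|X_j|=\frac13+O(2^{-j})$. These errors are
summable, and we suppress them below.

Consider a maximal block $j,\dots,j+\ell-1$ of consecutive mismatches in
the first range. Its first mismatch term is $\xi_j\kappa_j+\frac13$, and
each of the others is $-\frac23$. We may therefore discard the first and
the last block at a cost of $O(1)$. For the remaining blocks, the
mismatch terms have a nonpositive sum unless $\kappa_j=\xi_j$ and
$\ell\le2$.

In that case put $w=|Y_j|$. Both $X_j$ and $Y_j$ have the sign $-\xi_j$,
while $X_j-Y_j$ has the sign $\xi_j$. Thus $w\ge|X_j|=\frac13$. The
indices $j$ and $j+\ell$ are repeats, and different blocks give different
repeats. By \eqref{e.Y}, the block and these two repeats contribute
\begin{align*}
\frac43-\frac43\Bigl(w+\frac{1+w}2\Bigr)&=\frac23-2w\le0&&\text{if }\ell=1,\\
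\frac23-\frac43\Bigl(w+\frac{1-w}4\Bigr)&=\frac13-w\le0&&\text{if }\ell=2.
\end{align*}
All other repeats only decrease $\Pi$.
\end{proof}

\section{Proof of Theorem \ref{t.main}}\label{s.proof}

Eliminating $S(\alpha)+S(\beta)$ from \eqref{e.mu} and \eqref{e.sigma}
gives
\begin{equation}\label{e.master}
\sigma^2=\frac{19}{576}\,n-\frac\mu{18}+\frac{D(\alpha,\beta)}{18}
+\cE(\alpha)+\cE(\beta)+O(1).
\end{equation}
Since $\cE\ge0$ and $D\ge-O(1)$, every shift satisfies
\[
\|D_{\alpha,\beta}\|_2^2=\mu^2+\sigma^2
\ge\frac{19}{576}\,n+\mu^2-\frac\mu{18}-O(1)\ge\frac{19}{576}\,n-O(1).
\]
For general $p$ we use \eqref{e.lp}. The Gaussian density is symmetric
and unimodal, so
\[
\bigl(\mathbb E|\mu+\sigma Z|^p\bigr)^{1/p}\ge
\max\bigl(\gamma_p\sigma,\ 2^{-1/p}|\mu|\bigr).
\]
If $|\mu|>n^{2/3}$, the right side is much larger than $\sqrt n$.
Otherwise $\sigma^2\ge\frac{19}{576}n-O(n^{2/3})$ by \eqref{e.master}.
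This proves the lower bound in \eqref{e.mainp}.

Now let $\alpha=\frac132^{-m}$ and $\beta=0$. For $j\le m$ we have
$a_j=\frac132^{j-m}$ and $\tau_j=0$. For $j>m$ we have $a_j=\frac13$ and
$\tau_j=\frac13+O(2^{m-j})$. Hence
\begin{equation}\label{e.example}
S(\alpha)=\frac{n-m}3+O(1),\qquad\cE(\alpha)=O(1).
\end{equation}
For $m=\lfloor n/4\rfloor$ this gives $\mu=O(1)$ and
$\sigma^2=\frac{19}{576}n+O(1)$. So $\alpha_*$ attains \eqref{e.main2}
and, by \eqref{e.lp}, also \eqref{e.mainp}.

Finally, \eqref{e.inf}, \eqref{e.sup} and Lemma \ref{l.lower} show that
for every $\alpha$
\begin{equation}\label{e.supfinal}
\|D_{\alpha,0}\|_\infty\ge
\max\Bigl(S(\alpha),\ \frac n3-\frac{S(\alpha)}2\Bigr)-O(1)
\ge\frac29\,n-O(1).
\end{equation}
For $\alpha_\infty$, both inequalities are equalities up to $O(1)$, by
Lemma \ref{l.upper} and \eqref{e.example}. \qed

\medskip
\emph{Remark.} By \eqref{e.criterion} and \eqref{e.supfinal}, a shift
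$(\alpha,0)$ of optimal order in $L^2$ has $L^\infty$ discrepancy at
least $\frac n4-O(\sqrt n)$. Two different shifts are therefore needed in
Theorem \ref{t.main}.

\medskip
\emph{Remark.} The two periodic strings in \cite{Bi} are the expansions
of $\frac19$ and $\frac1{17}$, and they occupy the fractions
$\frac{54}{71}$ and $\frac{17}{71}$ of the digits. Up to exponentially
decaying errors, the pairs $(a_j,\tau_j)$ run through
$\frac19(1,1)$, $\frac19(2,4)$, $\frac19(4,2)$ along the first, and
through $\frac1{17}(1,1)$, $\frac1{17}(2,8)$, $\frac1{17}(4,4)$,
$\frac1{17}(8,2)$ along the second. Since $\mu=O(1)$ for this shift,
\eqref{e.varH} gives
\[
\|D_{\alpha_0,0}\|_2^2=
\Bigl(\frac5{192}+\frac{54}{71}\cdot\frac{85}{8748}
+\frac{17}{71}\cdot\frac{837}{78608}\Bigr)n+O(1)
=(0.03598\ldots)\,n+O(1).
\]

\section{Proof of Theorem \ref{t.base}}\label{s.base}

Here $b^{n-1}<N\le b^n$, and constants may depend on $b$. For integers
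$0\le M,K<b^n$ put
\[
d(M,K)=\#\{Q\le i<Q+M:\ \phi_b(i)<Kb^{-n}\}-MKb^{-n}.
\]
Then $D_{\cW_Q}(x,y)=d(\lfloor Nx\rfloor,\lfloor b^ny\rfloor)+O(1)$.

Increasing $M$ by $b^s$ adds one ordinate in each $b$-adic interval of
length $b^{-s}$, and so changes $d$ by at most $1$. Increasing $K$ by
$b^s$ admits $b^s$ new residues $i\bmod b^n$, one in each block
$[lb^{n-s},(l+1)b^{n-s})$, and so changes $d$ by at most $2$. Thus a
change of one digit of $M$ or $K$ changes $d$ by at most $2b$. If $M$ and
$K$ are independent and uniform, \eqref{e.mcd} gives
$\|d-\mathbb Ed\|_{\exp(L^2)}\lesssim\sqrt n$. The law of
$\lfloor Nx\rfloor$ has density at most $b$ with respect to that of $M$.
Therefore
\begin{equation}\label{e.conc}
\|D_{\cW_Q}-\mathbb Ed\|_{\exp(L^2)}\lesssim\sqrt n .
\end{equation}

To compute $\mathbb Ed$, let $\psi(t)=\frac1{2b}B_2(bt)-\frac b2B_2(t)$.
This function is continuous and periodic, has integral zero, and
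satisfies $\psi'(t)=\frac{b-1}2-\lfloor b\{t\}\rfloor$ outside
$b^{-1}\mathbb Z$. After averaging over $K$, an index
$i=\sum_ji_jb^{j-1}$ contributes to $d$ the amount
\[
\sum_{j=1}^nb^{-j}\Bigl(\frac{b-1}2-i_j\Bigr)
=\sum_{j=1}^n\Bigl[\psi\Bigl(\frac{i+1}{b^j}\Bigr)
-\psi\Bigl(\frac i{b^j}\Bigr)\Bigr].
\]
Hence $\mathbb E_Kd=\sum_j[\psi((Q+M)/b^j)-\psi(Q/b^j)]$. Since $\psi$ is
linear between consecutive points of $b^{-1}\mathbb Z$, its average over
$b^{-j}\mathbb Z/\mathbb Z$ vanishes for $j\ge1$. It follows that
\[
\mathbb Ed=-\sum_{j=1}^n\psi(Q/b^j)
=\frac{b^2-1}{2b}\sum_{j=1}^nB_2(Q/b^j)+O(1).
\]
Together with \eqref{e.conc}, this proves the upper bounds in
\eqref{e.base}. Roth's lower bound and \eqref{e.conc} give
$\sqrt n+|\mathbb Ed|\lesssim\|D_{\cW_Q}\|_2$. The lower bound for $p<2$
follows by H\"older's inequality from this and the upper bound in $L^4$.

Let $Q=\lfloor ub^\ell\rfloor$ be as in the theorem. We have $\ell\le n$,
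because $u(1-u)\ge\frac29$. Since $bu\equiv-u\pmod1$,
\[
B_2(Q/b^j)=
\begin{cases}
\frac16-u(1-u)+O(b^{-j}),&j\le\ell,\\[2pt]
\frac16+O(b^{\ell-j}),&j>\ell.
\end{cases}
\]
The sum over $j$ is $\frac n6-\ell u(1-u)+O(1)=O(1)$.

Finally, let $b=2$ and $\alpha=\{-Q2^{-n}\}$. Then
$d(M,K)=D_{\alpha,0}(M2^{-n},K2^{-n})$. The binary expansion of $N$
splits $[0,N)$ into dyadic intervals of distinct lengths. Let $M'$ be a
uniform integer in $[0,N)$. If it lies in the interval of length $2^k$,
replace its first $n-k$ digits by new random bits. The result $M$ is
uniform on $[0,2^n)$, and $|d(M,K)-d(M',K)|\lesssim n-k$. The interval of
length $2^k$ has probability at most $2^{k+1-n}$. Thus $D_{\cW_Q}$ and
$D_{\alpha,0}$ can be coupled so that every moment of their difference
is bounded. Their $L^\infty$ norms also differ by $O(1)$, since any
$M<2^n$ becomes smaller than $N$ when its first digit is set to zero.
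Rounding a real $\alpha$ to a multiple of $2^{-n}$ changes $D_{\alpha,0}$
by $O(1)$, and preserves $\mu$ and $\sigma^2$ up to $O(1)$ by
\eqref{e.mu} and \eqref{e.varH}. This transfers \eqref{e.mainp} and
\eqref{e.maininf}.

For the error term in \eqref{e.main2}, we compare means and variances
directly. Let $f=d-\mathbb Ed$, and let $I$ be a dyadic interval of
length $2^k$. Condition on $M\in I$, that is, fix the first $n-k$ digits
of $M$, and call the resulting function $f_I$. Put $g=f_I-f$, so that
$|g|\lesssim n-k$. We claim that
\begin{equation}\label{e.cov}
|\operatorname{Cov}(f,g)|\lesssim(n-k+1)^2 .
\end{equation}
Indeed, up to sign, $g$ is the discrepancy at $K2^{-n}$ of the indices
between $Q+M$ and $Q+M+\Delta$, where $\Delta$ is a multiple of $2^k$
which depends only on the first $n-k$ digits of $M$. Split these indices
into at most $n-k$ blocks of lengths $2^s$, $k\le s<n$. The $2^s$
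ordinates of such a block lie one in each dyadic interval of length
$2^{-s}$, so the block has discrepancy
\[
\mathbf 1\bigl[\phi(\lfloor i/2^s\rfloor)<\{K2^{s-n}\}\bigr]-\{K2^{s-n}\}.
\]
Here $i$ is the unique index of the block whose residue $\varrho$ modulo
$2^s$ is given by the first $s$ digits of $K$, read backwards. The
digits of $K$ outside the last $n-k$, and those of $M$ outside the first
$n-k$, enter this expression only through $\lfloor i/2^s\rfloor$. If the
block starts at $i_0$, then
$\lfloor i/2^s\rfloor=\lceil(i_0-\varrho)/2^s\rceil$. A digit which has
weight $2^l$, $l<k$, in $M$ or in $\varrho$ changes this integer with
probability $O(2^{l-s})$, because $\varrho$ is uniform and independent of
$i_0$. Summing over $s$, the Doob martingale difference of $g$ at such a
digit has $L^1$ norm $O(2^{l-k})$. At each of the remaining $2(n-k)$
digits it is $O(n-k)$. The martingale differences of $f$ are bounded, and
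\eqref{e.cov} follows.

Consequently
$\mathbb Ef_I^2=\mathbb Ef^2+O((n-k+1)^2)$ and $\mathbb Ef_I=O(n-k)$.
Averaging over the intervals $I$ that make up $[0,N)$, we find that
$D_{\cW_Q}$, with its arguments rounded as above, has mean
$\mathbb Ed+O(1)$ and variance $\operatorname{Var}d+O(1)$.

It remains to check that rounding changes the variances by $O(1)$. For
both $D_{\cW_Q}$ and $D_{\alpha,0}$, the rounding error is bounded. Its
conditional mean given $(M,K)$ is a sum of the following terms: an affine
function of $(M2^{-n},K2^{-n})$ with bounded coefficients; bounded
multiples of $\mathbf 1[\phi(Q+M)<K2^{-n}]$ and of
$\theta(K)\mathbf 1[i(K)<Q+M]$; and an error of $L^1$ norm $O(2^{-n})$.
Here $i(K)$ is the index in $[Q,Q+2^n)$ with
$\lfloor2^n\phi(i(K))\rfloor=K$, and $\theta(K)\in[0,1]$ depends only on
$\lfloor i(K)/2^n\rfloor$. Each of these terms is determined by a bounded
number of comparisons, modulo $2^n$, between $M$, $K$, their reversals,
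the reversal of $Q+M$, and constants. Changing a digit of weight $2^l$ in
$M$ or $K$ alters any one of them in $L^1$ by $O(2^{l-n}+2^{-l})$; for
the reversal of $Q+M$, note that carries affect only digits of weight at
least $2^l$. These bounds are summable in $l$. After conditioning on
$M\in I$, the same bounds hold for all but $O(n-k+1)$ digits, with $n$
replaced by $k$ in the first and $l$ replaced by $l-(n-k)$ in the second.
The martingale argument above then gives a conditional covariance
$O(n-k+1)$ with $f$, and hence a total covariance $O(1)$.

Thus $D_{\cW_Q}$ has mean $\mu+O(1)$ and variance $\sigma^2+O(1)$, where
$\mu$ and $\sigma$ belong to $D_{\alpha,0}$. The proof of \eqref{e.main2}
in \S\ref{s.proof} now applies without change. \qed

\end{document}
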